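\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Contact push-offs do not determine Legendrians}
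\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casals and Etnyre conjectured that a Legendrian submanifold of the standard contact sphere is determined up to isotopy by its formal class and its contact push-off. We disprove this in every dimension $2n+1\geq5$ with connected Legendrians, and for $n\geq6$ with Legendrian spheres. In both cases the two Legendrians are the skeleta of two Weinstein hypersurfaces with a common boundary. They are distinguished by their partially wrapped Fukaya categories.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Legendrian knot in a contact 3--manifold has a positive and a negative transverse push-off, and much of transverse knot theory is developed by comparing the knot with them. Neither push-off alone recovers the Legendrian knot \cite{EFM}.

R.~Casals and J.~Etnyre \cite{CE} extended the pair of transverse push-offs to all dimensions. A closed Legendrian $\La$ thickens to a Weinstein hypersurface $D^*\La$, its ribbon. The \emph{contact push-off} $\tau(\La)$ is the boundary of the ribbon, a contact submanifold of codimension 2. With it they found the first formally isotopic, non-isotopic contact embeddings in higher dimensions. Z.~Zhou \cite{Zhou} then used push-offs to obtain infinite families in dimensions at least 7. Further invariants and examples are due to C\^ot\'e and Fauteux-Chapleau \cite{CF} and to Avdek \cite{Avdek}, while the existence problem is governed by an $h$-principle \cite{CPP}.

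The results of \cite{CE,Zhou} show that some Legendrian rigidity passes to the push-off. Casals and Etnyre proposed that all of it does.

\begin{conj}[{\cite[Conjecture 3.3]{CE}}]\label{conj}
If two formally isotopic Legendrian submanifolds of $(S^{2n+1},\xi_\st)$ have contact isotopic push-offs, then they are Legendrian isotopic.
\end{conj}

This would make the classification of Legendrians part of the classification of codimension-2 contact submanifolds. Our first result is that it fails in all higher dimensions.

\begin{thm}\label{thm:main}
For all $n\geq2$ and $r\geq2$ there are Legendrian submanifolds $\La_+,\La_-\subset(S^{2n+1},\xi_\st)$, diffeomorphic to $\#_r(S^1\times S^{n-1})$, such that
\begin{itemize}
\item[1.] $\La_+$ and $\La_-$ are formally Legendrian isotopic,
\item[2.] $\tau(\La_+)$ and $\tau(\La_-)$ are contact isotopic,
\item[3.] $\La_+$ and $\La_-$ are not Legendrian isotopic.
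\end{itemize}
\end{thm}

The proof starts from an elementary observation: the inward and outward unit conormals of a hypersurface have the same push-off. We apply it to the boundary of a handlebody in $\R^{n+1}$, and embed the cosphere bundle of a ball in $S^{2n+1}$ as a neighborhood of a loose sphere.

These examples are distinguished through the fundamental group of $\La_\pm$. One could still hope that the conjecture holds for spheres, which are the Legendrians used in \cite[Theorem 1.1]{CE} and \cite{Zhou}. Our second result rules this out.

\begin{thm}\label{thm:spheres}
For all $n\geq6$ there are two Legendrian spheres in $(S^{2n+1},\xi_\st)$ which are formally Legendrian isotopic, have contact isotopic push-offs, and are not Legendrian isotopic.
\end{thm}

In particular, a contact submanifold of the standard sphere can bound two Weinstein hypersurfaces, both isomorphic to $D^*S^n$, whose skeleta are not Legendrian isotopic. No invariant of the push-off, such as the contact branched covers of \cite{CE}, can separate the two spheres.

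The proof of Theorem~\ref{thm:spheres} has three parts. We first construct a Legendrian sphere $K$ whose partially wrapped category is that of the ring $\Z[1/2]$. Next we attach Weinstein handles between two Reeb translates of $K$, which preserves the isotopy between their push-offs, and we prove that the new contact manifold is again the standard sphere. Finally we distinguish the two translates by comparing rational and $2$-adic modules over their partially wrapped categories.

\begin{remark}
The sphere $K$ is a version of the $P$-loose unknots of Lazarev and Sylvan \cite{LS}, which are built from Lagrangian disks of Abouzaid and Seidel \cite{AS}; see also \cite{DLMW,LST}. We need a model in which satellites of $K$ can be simplified by isotopy, so we construct it directly. The cone pattern of Section~\ref{sec:K} and its looseness on the unknot come from \cite{CMP}. Our use of parallel copies to create loose charts is close in spirit to \cite{Laz}. The main results that we quote are the $h$-principles of Murphy and Cieliebak--Eliashberg, and the structure theorems of Ganatra, Pardon and Shende.
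\end{remark}

\begin{remark}
As in Conjecture~\ref{conj}, the theorems concern unparametrized submanifolds. We do not treat dimension 3, nor spheres with $2\leq n\leq5$. The bound $n\geq6$ comes from an embedding $\R P^2\subset S^{n-2}$. We also do not know whether infinitely many connected Legendrians in one formal class can share a push-off.
\end{remark}

{\bf Organization.} Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:pushoff} proves two lemmas on push-offs and formal classes, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:K} constructs the sphere $K$ and studies its satellites. Section~\ref{sec:spheres} proves Theorem~\ref{thm:spheres}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq2$, $B$ is the standard Weinstein ball with boundary $(S^{2n+1},\xi_\st)$, and $U\subset\dd B$ is the standard Legendrian unknot. The 1-jet space $J^1M$ has coordinates $(q,p,z)$ and contact form $dz-p\,dq$. We write $j^1h$ for the 1-jet of a function $h$ and call it a \emph{graph}.

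\subsection{Legendrian submanifolds}\label{ssec:leg}

A \emph{pattern} is a closed, possibly disconnected, Legendrian $L\subset J^1S^n$. The scaling $(q,p,z)\mapsto(q,\lambda p,\lambda z)$ moves $L$ into any neighborhood of the zero section. Its image in a standard neighborhood of a parametrized Legendrian sphere $K$ is the \emph{satellite} $L(K)$, which is well defined up to Legendrian isotopy.

Suppose that a Legendrian $L$ is modified, with compact support, inside a Darboux box which it meets in the zero section. We say that a \emph{local knot} has been tied in $L$. The result is a connected sum $L\#K'$, where $K'$ is obtained by making the same modification on an unknot. A local knot can be shrunk, and then slid along $L$.

We use formal Legendrian isotopies as in \cite[Section 2.1]{CE}, and loose Legendrians as in \cite{Murphy} and \cite[Section 7.7]{CiE}. A \emph{zigzag box} is a box in the front space which meets the front in the product of a zigzag and an $(n-1)$-disk. A connected Legendrian with a zigzag box is loose. The same holds if the zigzag is replaced by a \emph{fish}, that is, a cusp whose two branches cross once. Every Legendrian can be given a zigzag box by tying a local knot, without changing its formal class relative to the complement of the Darboux box.

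\begin{thm}[{\cite{Murphy}, \cite[Section 7.7]{CiE}, \cite[Section 2]{EM}}]\label{thm:murphy}
In dimension at least $5$, a compactly supported formal Legendrian isotopy between loose embeddings of a connected manifold is homotopic, relative to its ends, to a compactly supported Legendrian isotopy.
\end{thm}

We also use that a flexible Weinstein structure on the ball of dimension at least $6$ is homotopic to the standard one \cite[Theorem 14.5]{CiE}.

\subsection{Partially wrapped categories}\label{ssec:cat}

Let $X$ be a Weinstein domain and $\La\subset\dd X$ a closed Legendrian. We write $\cC(X,\La)$ for the derived category of all modules over the partially wrapped Fukaya category $\mathcal W(X,\La)$, with the variance used in \cite{GPS2}. We write $\Loc(M)$ for local systems of complexes on $M$, with no finiteness condition. All categories, limits and morphism spaces are derived.

If $\La'$ is a union of components of $\La$, restriction along $\mathcal W(T^*\La')\to\mathcal W(X,\La)$ gives a functor
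\[
\mu_{\La'}:\cC(X,\La)\longrightarrow\Loc(\La'),
\]
which preserves limits and colimits. The coefficients are $\F_2$ in Section~\ref{sec:main}, where the Legendrians have Maslov class zero. They are $\Z$ in Sections~\ref{sec:K} and~\ref{sec:spheres}, where the Legendrians are unions of spheres of dimension at least $6$. In both cases $\mu$ is canonical up to a shift on each component, and we suppress these shifts. Pieces of a ball carry the grading and orientation data of the ball.

We use the following results of Ganatra, Pardon and Shende.

\begin{itemize}
\item[(W1)] \emph{Invariance} \cite[Theorem 1.4]{GPS1}. A deformation of $(X,\La)$, in particular a Legendrian isotopy, induces an equivalence of the categories $\cC$ compatible with $\mu$.

\item[(W2)] \emph{Stop removal} \cite[Section 1]{GPS1}. The category $\cC(X,\La)$ is the full subcategory of $\cC(X,\La\sqcup\La')$ on which $\mu_{\La'}$ vanishes.

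\item[(W3)] \emph{The pushout formula} \cite[Section 1]{GPS1}. For $i=1,2$ let $H\sqcup\La_i\subset\dd X_i$ be Legendrian. Let $X_1\#_HX_2$ be obtained by attaching $D^*H\times D^1\times D^1$ along the two ribbons of $H$, so that its boundary is the hypersurface sum of \cite[Section 2.3]{CE}. Then
\[
\cC(X_1\#_HX_2,\La_1\sqcup\La_2)\simeq\cC(X_1,H\sqcup\La_1)\times_{\Loc(H)}\cC(X_2,H\sqcup\La_2).
\]
Attaching a subcritical handle away from the stop does not change $\cC$.

\item[(W4)] \emph{Cotangent bundles} \cite[Theorem 1.1, Propositions 1.3 and 7.24]{GPS2}. For closed $M$, the category $\cC(T^*M,\La)$ is the category $\Sh_\La(M)$ of sheaves whose microsupport at infinity lies in $\La$. Here $\mu$ is microlocalization, and evaluation on a cotangent fiber is the stalk. For $M$ compact with boundary, $\cC(T^*M,\dd M)\simeq\Loc(M)$ and $\mu$ is restriction to $\dd M$.
\end{itemize}

In particular $\cC(B,U)\simeq\Loc(D^{n+1})$ is the category of complexes $W$, and $\mu(W)$ is the constant local system $\underline W$. If $Z\subset\dd B$ is a loose sphere, then $\cC(B,Z)=0$. This follows from \cite[Corollary 6.15]{GPS2}, since a zigzag forces microstalks to vanish \cite{STZ}.

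\subsection{The category of a satellite}\label{ssec:sat}

Let $E$ be the subcritical domain $D^*S^n\times D^2$. Its boundary is the open book with page $D^*S^n$ and trivial monodromy, and the complement of a closed page is $J^1S^n$. We also regard $J^1S^n$ as the set of upward codirections in $S^*(S^n\times\R)$.

For a pattern $L$, let $\Sh^-_L$ be the category of sheaves $G$ on $S^n\times\R$ which are microsupported in $L$ and vanish for $z\ll0$. Let $T(G)\in\Loc(S^n)$ be the restriction of $G$ to a level $z\gg0$.

\begin{lemma}\label{lem:satellite}
Let $L$ be a pattern, and $K^+$ the graph of a constant lying above the front of $L$.
\begin{itemize}
\item[(a)] $\cC(E,L)\simeq\{G\in\Sh^-_L:T(G)=0\}$, and $\cC(E,L\sqcup K^+)\simeq\Sh^-_L$ with $\mu_{K^+}=T$.
\item[(b)] For every Legendrian sphere $K\subset\dd B$,
\[
\cC(B,L(K))\simeq\cC(B,K)\times_{\Loc(S^n)}\Sh^-_L.
\]
If $K$ is loose, this is $\{G\in\Sh^-_L:T(G)=0\}$.
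\end{itemize}
These equivalences are compatible with $\mu_L$.
\end{lemma}

\begin{proof}
The domain $T^*S^{n+1}$ is obtained from $E$ by attaching critical handles along two copies of the zero section, one above and one below $L$. Their cocores are the fibers over the poles. By (W2)--(W4), $\cC(E,L)$ consists of the sheaves on $S^{n+1}$ which are microsupported in $L$ and vanish at both poles. This is the first claim. The second follows by applying the first to $L\sqcup K^+$, since such a sheaf is an object of $\Sh_L^-$ cut off at the height of $K^+$.

The hypersurface sum of $\dd B$ and $\dd E$ along $K$ and $K^+$ replaces a neighborhood of the ribbon of $K$ by the complement of a page of $\dd E$. The resulting domain is a deformation of $B$, and $L$ becomes $L(K)$. Now (b) follows from (W3).
\end{proof}

\begin{lemma}\label{lem:crossing}
Let $L=L_0\sqcup L_1$ be a pattern. Suppose that over some arc in $S^n$ the front of $L_1$ consists of disjoint smooth sheets, and that the front of $L_0$ is one sheet which starts below them, crosses each once transversally, and ends above them. Then for $G\in\Sh_L^-$ the stalk of $\mu_{L_0}G$ is a direct summand of the stalk of $T(G)$. If $L_1$ has one sheet, the complementary summand is the stalk of $\mu_{L_1}G$.
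\end{lemma}

\begin{proof}
At a crossing, the stalks of $G$ in the four adjacent regions form a bicartesian square \cite[Section 3]{STZ}. Paste these squares along $L_0$. We get a bicartesian square with $0$ and the stalk of $T(G)$ at opposite corners, so this stalk is the sum of the other two corners. One of them is the stalk just above $L_0$ at the start of the arc, which is the stalk of $\mu_{L_0}G$. The other is the stalk just above $L_1$ at the end of the arc.
\end{proof}

\section{Contact push-offs and formal isotopy classes}\label{sec:pushoff}

In a standard neighborhood $J^1\La$ of a closed Legendrian, the push-off is $\tau(\La)=\{z=0,\ |p|=\e\}$. A smooth family of closed contact submanifolds is induced by an ambient contact isotopy, so it is enough to connect push-offs through contact submanifolds.

\begin{lemma}\label{lem:conormals}
Let $H\subset M$ be a closed cooriented hypersurface, and let $\nu_+H,\nu_-H\subset S^*M$ be its two unit conormals. Then $\tau(\nu_+H)$ and $\tau(\nu_-H)$ are connected through contact submanifolds contained in $S^*M|_H$.
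\end{lemma}

\begin{proof}
Use a product metric on a collar $H\times(-1,1)$, and write unit covectors as $p\,dq+s\,dt$ with $|p|^2+s^2=1$. On $\{t=0\}$ the contact form restricts to $p\,dq$. Thus
\[
\Gamma_c=\{t=0,\ s=c\},\qquad -1<c<1,
\]
is a family of contact submanifolds. Each half $\{t=0,\ \pm s>0\}$ is the open disk bundle of $T^*H$ with its Liouville form, and its zero section is $\nu_\pm H$. Flowing it by the Reeb field gives a standard neighborhood of $\nu_\pm H$. Hence $\Gamma_c$ is the push-off of $\nu_\pm H$ when $c$ is near $\pm1$.
\end{proof}

\begin{lemma}\label{lem:formal}
\hfill
\begin{itemize}
\item[(a)] If $K_0$ and $K_1$ are formally isotopic parametrized Legendrian spheres, then $L(K_0)$ and $L(K_1)$ are formally isotopic for every pattern $L$. The same holds, with compact supports, for satellites of properly embedded disks.
\item[(b)] Let $K\subset S^{2n+1}$ be formally isotopic to $U$, with a standard neighborhood parametrized by $\{|p|,|z|\leq3\}$. Then the submanifolds $j^1(2)$ and $j^1(-2)$ are formally isotopic in the complement of $N=\{|p|,|z|\leq1\}$.
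\end{itemize}
\end{lemma}

\begin{proof}
Let $(f_t,F_{s,t})$ be a formal isotopy from $K_0$ to $K_1$. The Lagrangian monomorphisms $F_{1,t}$ extend to bundle isomorphisms on $TS^n\oplus T^*S^n\oplus\R$ which preserve the almost contact structures. Following the homotopy back to $s=0$ gives isomorphisms extending $df_t$, and hence tubular neighborhoods $\iota_t$ of $f_t$ which are standard for $t=0,1$. Since a tubular neighborhood retracts to its zero section, $d\iota_t$ is homotopic, relative to $t=0,1$, to a family of isomorphisms preserving the almost contact structures. Restricting to $L$ proves (a).

For (b), first let $K=U$ be the real unit sphere in $\C^{n+1}$. Take its ribbon in the page $\{\sum z_j^2>0\}$, and thicken it by the Hopf flow. Since $e^{i\pi}U=U$, the Hopf flow carries $j^1(2)$ to $j^1(-2)$ outside $N$.

In general, extend $\iota_t$ to a smooth ambient isotopy $\psi_t$ from $U$ to $K$. By the first paragraph and homotopy extension, the path $\psi_t^*\xi_\st$ deforms, relative to its ends, to a path of almost contact structures which is constant on the standard neighborhood of $U$. This path turns the Legendrian isotopy for $U$ into a formal Legendrian isotopy for $\psi_1^*\xi_\st$ with the same ends. Now apply $\psi_1$.
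\end{proof}

\section{Non-isotopic Legendrians with the same push-off}\label{sec:main}

In this section the coefficients are $\F_2$. Fix $r\geq2$. Let $D$ be an $(n+1)$-ball, and let $Q\subset D$ be an unknotted handlebody with one $0$-handle and $r$ handles of index $1$, placed very close to the center. Put $H=\dd Q\cong\#_r(S^1\times S^{n-1})$. The group $\pi=\pi_1(Q)$ is free on generators $a_1,\dots,a_r$, and $\pi_1(H)\to\pi$ is onto.

The ball $B$ is the cotangent bundle of a ball $D'$ slightly larger than $D$. This gives a contact embedding $e:S^*D\to S^{2n+1}$.

\begin{lemma}\label{lem:standard}
The Legendrians $e(\nu_+H)$ and $e(\nu_-H)$ are Legendrian isotopic.
\end{lemma}

\begin{proof}
Let $Q'$ be a slight enlargement of $Q$. In the contact boundary of the Weinstein domain $T^*Q'$, the Legendrian $\dd Q'$ has a standard neighborhood in $J^1H$ in which the two conormals of $H$ are the Reeb translates $j^1(\pm1)$.

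The ball $D'$ is obtained from $Q'$ by attaching $r$ handles of index $2$. Accordingly, $B=T^*D'$ is obtained from $T^*Q'$ by attaching Weinstein $2$-handles along the same framed circles in the zero section of $J^1H$. Since $n\geq2$ and the circles are framed, there is a small function $h$ on $H$ with $dh\neq0$ along them. The graphs
\[
j^1\big(t+(1-t^2)h\big),\qquad -1\leq t\leq1,
\]
miss the circles. Attaching the handles in sufficiently small neighborhoods of the circles, we obtain the required isotopy.
\end{proof}

\begin{construction}\label{con:main}
Identify $D$ with a small cap about the north pole of the round sphere $S^{n+1}$. The geodesic flow at time $\pi/2$ gives a contact embedding
\[
\psi:S^*D\longrightarrow J^1S^n\subset S^*(S^n\times\R)\subset S^*S^{n+1},
\]
which takes the fiber over the pole to the zero section, a conormal of the equator. Let $L_\pm=\psi(\nu_\pm H)$. Let $K_0\subset S^{2n+1}$ be the image of this fiber under $e$, and let $Z$ be a loose sphere formally isotopic to $K_0$. Define $\La_\pm=L_\pm(Z)$.
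\end{construction}

\begin{prop}\label{prop:categories}
The two categories $\cC(B,\La_\pm)$ are, in some order,
\[
\cC_{\mathrm{hom}}=\{V\in\Loc(Q):H_*(Q;V)=0\},\qquad
\cC_{\mathrm{coh}}=\{V\in\Loc(Q):H^*(Q;V)=0\}.
\]
In both cases $\mu(V)=V|_H$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:satellite}, $\cC(B,\La_\pm)$ consists of the objects of $\Sh_{L_\pm}(S^{n+1})$ which vanish at both poles. The quantization of the geodesic flow \cite{GKS} is an equivalence $\Sh_{\nu_\pm H}(S^{n+1})\simeq\Sh_{L_\pm}(S^{n+1})$ compatible with microlocalization. It is the Fourier--Sato transform on the sphere \cite[Sections 3.7 and 7.2]{KS}. Thus the stalk at $q$ of the transform of $G$ is the cohomology of $G$ over the hemisphere centered at $q$. Depending on the sign convention, one uses the closed hemisphere, or the open hemisphere with compact supports; the argument is the same in both cases.

An object $G\in\Sh_{\nu_\pm H}(S^{n+1})$ is locally constant away from $H$. Its transform therefore vanishes at the south pole exactly when $G$ vanishes outside $Q$. Let $j$ be the inclusion of the interior of $Q$. For one conormal such sheaves are the extensions $j_!V$, and for the other they are the extensions $j_*V$, with $V\in\Loc(Q)$. In both cases $\mu G=V|_H$.

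For these sheaves, the stalk of the transform at the north pole is the global cohomology of $G$. This is $H^*_c(\operatorname{int}Q;V)\cong H_{n+1-*}(Q;V)$ for $j_!V$, and $H^*(Q;V)$ for $j_*V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $e\circ\psi^{-1}$ is a standard neighborhood of $K_0$, so $L_\pm(K_0)=e(\nu_\pm H)$. By Lemmas~\ref{lem:standard} and~\ref{lem:formal}(a), $\La_+$ and $\La_-$ are formally isotopic. They are the images of $\nu_\pm H$ under a single contact embedding of a neighborhood of $S^*D|_H$, so their push-offs are isotopic by Lemma~\ref{lem:conormals}.

By (W1), the following property of a connected Legendrian $\La\subset\dd B$ is invariant under Legendrian isotopy.
\begin{itemize}
\item[(S)] There is $\gamma\in\pi_1(\La)$ such that, for every $F\in\cC(B,\La)$, the map $\gamma-1$ is surjective on the cohomology of the stalk of $\mu F$.
\end{itemize}

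The category $\cC_{\mathrm{coh}}$ has this property. Indeed, $Q$ is homotopy equivalent to a wedge of $r$ circles. So if $M$ is the cohomology of the stalk of $V$, the condition $H^*(Q;V)=0$ says that
\[
M\longrightarrow M^r,\qquad m\longmapsto\big((a_1-1)m,\dots,(a_r-1)m\big)
\]
is bijective. Hence $a_1-1$ is surjective, and any lift $\gamma\in\pi_1(H)$ of $a_1$ works.

The category $\cC_{\mathrm{hom}}$ does not have it. Consider the left $\pi$-module
\[
V=\varinjlim\big(\F_2[\pi]\to\F_2[\pi]\to\cdots\big),
\]
where each map is right multiplication by $a_1-1$. Homology commutes with this colimit, and the maps are zero on $H_0$. Thus $H_*(Q;V)=0$. For $\gamma\in\pi$,
\[
V/(\gamma-1)V=\varinjlim\F_2\big[\langle\gamma\rangle\backslash\pi\big].
\]
This is nonzero as soon as some coset $\langle\gamma\rangle w$ has an infinite orbit under right multiplication by $a_1$. One of $w=1$ and $w=a_2$ gives such a coset. Otherwise $\langle\gamma\rangle$ would contain nonzero powers of both $a_1$ and $a_2a_1a_2^{-1}$, and these do not commute. So $\gamma-1$ is never surjective on $V$.

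Exactly one of $\La_\pm$ satisfies (S), and therefore they are not Legendrian isotopic.
\end{proof}

\section{Satellites of a sphere that inverts 2}\label{sec:K}

From now on $n\geq6$ and the coefficients are $\Z$. Write points of $\R^{n+1}$ as $(w,u)$, with $w\in\R^{n-1}$ and $u=(s,t)\in\R^2$, and let $o=(0,0,1)\in S^n$. We use two patterns.

The \emph{crossing pair} is $\Theta=j^10\sqcup j^1s$. Its two sheets cross along the equator $\{s=0\}$. We call a two-component link \emph{split} if, after an isotopy, its second component lies in a small Darboux ball which misses the first.

The \emph{cone pattern} $P$ has front $z=\pm\varphi(q)$. Here $\varphi$ is smooth and positive away from one point $q_0\neq o$, and is a positive multiple of $|q|$ in a chart centered at $q_0$. The front $z=\pm|q|$ is generated by the family $\langle q,v\rangle$, $v\in S^{n-1}$, and it lifts to a smooth Legendrian cylinder. Thus $P$ is an embedded Legendrian sphere, and its isotopy class does not depend on $\varphi$.

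\begin{prop}\label{prop:K}
There is a Legendrian sphere $K\subset S^{2n+1}$ such that
\begin{itemize}
\item[(i)] $K$ is formally isotopic to $U$,
\item[(ii)] $\cC(B,K)\simeq\Mod\Z[1/2]$, with $\mu(W)=\underline W$,
\item[(iii)] the link $\Theta(K)$ is split,
\item[(iv)] $P(K)\#K$ is loose, for a suitable orientation of the second summand.
\end{itemize}
\end{prop}

We will reduce (iii) and (iv) to statements about the unknot, which we prove first.

\subsection{Satellites of the unknot}

\begin{lemma}\label{lem:unknot}
The link $\Theta(U)$ is split, and the sphere $P(U)$ is loose.
\end{lemma}

\begin{proof}
Let $U$ be the real unit sphere in $\C\times\C^n$. For $0\leq a<1$ the automorphisms of the complex ball
\[
(z_1,z')\longmapsto\left(\frac{z_1+ia}{1-iaz_1},\ \frac{\sqrt{1-a^2}\,z'}{1-iaz_1}\right)
\]
restrict to contactomorphisms of the sphere. For $a>0$ the image $U_a$ of $U$ has $\operatorname{Im}z_1>0$, so it misses $U$. It shrinks to the point $(i,0)$ as $a\to1$. At $a=0$ the contact Hamiltonian on $U$ is a nonzero multiple of $z_1$. Hence $U\sqcup U_a$ is isotopic to $\Theta(U)$, and this link is split.

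For the second claim, compare \cite{CMP}. Draw $U$ with front $z=\pm\beta(\rho)$, where $\rho=|q|$ and $\beta=(1-\rho^2)^{3/2}$, and put the cone point at the top. The front of $P(U)$ has four rotationally symmetric sheets,
\[
\beta+\varphi,\qquad\beta-\varphi,\qquad b_0=-\beta+\e,\qquad-\beta-\e.
\]
Here $\varphi(\rho)$ is nondecreasing, linear near $0$, and equal to the small constant $\e$ for $\rho\geq1/2$. The sheets $\beta+\varphi$ and $b_0$ meet in a cusp edge at $\rho=1$. The sheet $b_0$ crosses $\beta-\varphi$ at the radius $\rho_0$ where $\beta=\e$.

Take $\eta>0$ very small. Let $b_1$ equal $\beta+\eta$ on $[0,\rho_0]$, lie strictly between $\beta-\e$ and $\beta+\e$ on $[\rho_0,1)$, and equal $b_0$ near $1$. Replace $b_0$ by $b_\lambda=(1-\lambda)b_0+\lambda b_1$. On $[0,\rho_0]$,
\[
(\beta\pm\varphi)-b_\lambda=(1-\lambda)(2\beta-\e)\pm\varphi-\lambda\eta.
\]
With the minus sign, this has negative derivative for $\lambda<1$ and is negative for $\lambda=1$. With the plus sign, it vanishes only where $\varphi\leq\eta$, and there its derivative is positive. At $\rho=0$ the sheet $b_\lambda$ is horizontal, while no tangent plane of the cone is. No other sheets meet $b_\lambda$ away from the cusp, so this is a Legendrian isotopy.

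At the end, $b_1$ crosses $\beta+\varphi$ once, where $\varphi=\eta$, and then meets it at the cusp edge. For $\rho>0$ both lie above the other two sheets. The front therefore contains the product of a fish and $S^{n-1}$, and $P(U)$ is loose.
\end{proof}

\subsection{Stabilizing two sheets together}\label{ssec:sigma}

Let $D\Subset D'\subset S^n$ be open disks. Tie a formally trivial local knot with a zigzag box in the zero section over $D$. A standard neighborhood of the result is a contact embedding $\sigma$ of a neighborhood of the zero section into $J^1S^n$. We can take $\sigma$ to be the identity away from $D$, and to send points over $D$ to points over $D$. After conjugating by a scaling, $\sigma$ is defined on any prescribed compact set. For a pattern $L$, the image $\sigma L$ is the satellite of the stabilized zero section, so its isotopy class does not depend on $D$.

Now let $c_1,c_2\subset J^1D'$ be disjoint graphs. Let $\sigma_i$ be the operation of tying such a local knot in $c_i$ alone, away from the other graph and not over $D$.

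\begin{lemma}\label{lem:cores}
The following links are isotopic, as parametrized Legendrians and with compact support in $J^1D'$:
\begin{itemize}
\item[(a)] $\sigma\sigma_1(c_1\sqcup c_2)$ and $\sigma_1\sigma_2(c_1\sqcup c_2)$;
\item[(b)] $\sigma(c_1\sqcup c_2)$ and $\sigma_1\sigma_2(c_1\sqcup c_2)$, if the fronts of $c_1$ and $c_2$ cross over a point of $D$.
\end{itemize}
\end{lemma}

\begin{proof}
All these links are formally isotopic to $c_1\sqcup c_2$ by Lemma~\ref{lem:formal}(a), and in each the second component is loose. We claim it is enough to show that the first component is loose in the complement of the second.

Indeed, by Theorem~\ref{thm:murphy} the formal isotopy of second components is homotopic to a genuine one. By isotopy extension this homotopy lifts to a homotopy of formal isotopies of links. After an ambient contact isotopy the second component is then fixed, and the first components are formally isotopic in its complement. A second application of Theorem~\ref{thm:murphy} proves the claim.

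The required looseness is clear whenever $\sigma_1$ has been applied. It remains to check it for $\sigma(c_1\sqcup c_2)$ in case (b).

Write the front of the stabilized zero section in its zigzag box as $\gamma\times D^{n-1}$. After an isotopy we may assume that the height $z$ is strictly monotone along $\gamma$, and that the slope vanishes exactly at the two cusps. We may also assume that the zigzag lies in a sub-box much smaller than the box. The horizontal translates $\gamma_\kappa$ of $\gamma$ are then pairwise disjoint. For small $\kappa>0$, the Legendrian $\gamma_\kappa$ is a graph $j^1h_\kappa$ in a standard neighborhood of $\gamma$. To first order $h_\kappa$ is $-\kappa$ times the slope, so it has exactly two zeros, both simple.

Deform $c_1\sqcup c_2$ through pairs of disjoint graphs so that over $D$ it is $j^10\sqcup j^1h$. The zero set of $h$ is a nonempty regular hypersurface. By a compactly supported isotopy of $D$, arrange that the ball parametrizing $\gamma\times D^{n-1}$ meets this hypersurface in the two disks $\{h_\kappa=0\}\times D^{n-1}$, with matching signs. After multiplying $h$ by a positive function, it equals $h_\kappa$ on this ball and is small over $D$. In the zigzag box the front of $\sigma(c_1\sqcup c_2)$ is now $(\gamma\sqcup\gamma_\kappa)\times D^{n-1}$.

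Replace the constant $\kappa$ by a positive function of $z$. Keep it fixed near the ends of $\gamma$, and make it a constant larger than the width of the sub-box at the heights of the sub-box. There is room for this because the sub-box is small, and the two fronts remain disjoint. Perform this deformation in the slices near the center of $D^{n-1}$ and cut it off towards the boundary. Every slice stays embedded, so we obtain an isotopy of links. At its end the first component has a zigzag box which misses the second.
\end{proof}

\subsection{The sphere $K$}

Regard $S^{2n+1}$ as the space of rays in $\R^{n+1}_x\times\R^{n+1}_y$, with contact structure $\ker(x\,dy-y\,dx)$. The open sets $N_1=\{x\neq0\}$ and $N_2=\{y\neq0\}$ are copies of $J^1S^n$, with coordinates
\begin{equation}\label{eq:charts}
\big(x,\ y^\top,\ \tfrac12\langle x,y\rangle\big)\ \text{ for }|x|=1,\qquad
\big(y,\ -x^\top,\ -\tfrac12\langle x,y\rangle\big)\ \text{ for }|y|=1.
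\end{equation}
Here $\top$ denotes the part tangent to the unit sphere. Both zero sections are standard unknots. If $g(x)$ is smooth away from $0$ and homogeneous of degree $2$, then
\[
\Phi_g(x,y)=(x,\ y+dg(x))
\]
is the contactomorphism of $N_1$ which adds the 1-jet of $g|_{S^n}$. It is contact isotopic to the identity.

Choose an embedding $\R P^2\subset S^4\subseteq S^{n-2}$. Let $f(w)$ be homogeneous of degree $2$ on $\R^{n-1}$ and smooth away from $0$. Choose it so that $0$ is a regular value of $f|_{S^{n-2}}$, and $\{f\leq0\}\cap S^{n-2}$ is a tubular neighborhood of $\R P^2$. Euler's identity shows that $df\neq0$ away from $0$, so
\begin{equation}\label{eq:proper}
|w|\leq C|df(w)|
\end{equation}
for some constant $C$. Put
\[
g_0(w,u)=f(w)+\tfrac12|u|^2.
\]
This function is $C^1$, and $dg_0\neq0$ away from $0$. Let $g$ be homogeneous of degree $2$, smooth away from $0$, and $C^1$-close to $g_0$ on $S^n$. Then
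\[
L_g=\{(x,dg(x)):x\neq0\}/\R_+\subset N_1\cap N_2
\]
is an unknot in $S^{2n+1}$. Regard it as a pattern in $N_2=J^1S^n$ and define
\[
K=\sigma L_g\subset N_2\subset S^{2n+1}.
\]
Thus $K=L_g(Z)$, where $Z$ is a loose sphere formally isotopic to the zero section of $N_2$. The isotopy class of $K$ does not depend on the approximation $g$, because a small $C^1$-ball about $g_0$ is convex.

\begin{proof}[Proof of Proposition~\ref{prop:K}(i) and (ii)]
Part (i) follows from Lemma~\ref{lem:formal}(a).

For (ii), apply Lemma~\ref{lem:satellite}(b) to $L_g$ as a satellite of the zero section of $N_2$. The objects of $\cC(B,L_g)$ are triples $(W,G,T(G)\cong\underline W)$ with $G\in\Sh^-_{L_g}$. By the same lemma, $\cC(B,K)$ is the full subcategory on which $W=0$.

On the other hand $L_g$ is an unknot. So $\cC(B,L_g)\simeq\Mod\Z$, and the object corresponding to a complex $V$ has $\mu=\underline V$. The functor $V\mapsto W$ is $\Z$-linear and preserves colimits. Hence it is $V\mapsto V\otimes A$ for some complex $A$, and
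\[
\cC(B,K)\simeq\{V:V\otimes A=0\}.
\]

To compute $A$ we exhibit an object of rank one. By \eqref{eq:charts}, $L_g\subset N_2$ has the generating family $F_y(x)=g(x)-\langle x,y\rangle$. Let $G$ be the direct image with proper supports, on $S^n\times\R$, of the constant sheaf on $\{(x,y,z):F_y(x)\leq z\}$. For $|y|\leq1$ we have $|dF_y(x)|\geq c|x|-1$ with $c>0$. So the family of sublevel sets is locally trivial at infinity, and the usual estimates apply \cite[Chapters 5 and 7]{KS}. The sheaf $G$ is therefore microsupported in $L_g$ and has microstalk $\Z$.

The family $F_y$ extends over $|y|\leq1$ with bounded critical values. Hence for large $|z|$ the sheaf $G$ is constant, with stalk $H^*_c(\{g\leq z\})$. For $z<0$ this set is a product with a closed half-line, and the stalk is zero. For $z>0$ the set $\{0<g\leq z\}$ is a product with a half-open interval, so the stalk is
\[
H^*_c(\{g\leq0\})\cong\widetilde H^{*-1}(\{g\leq0\}\cap S^n).
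\]
The set $\{g\leq0\}\cap S^n$ is homotopy equivalent to $\{g_0\leq0\}\cap S^n$, which retracts to $\{f\leq0\}\cap S^{n-2}\simeq\R P^2$. Thus $A$ is a shift of $\Z/2$. Finally, $V\otimes\Z/2=0$ exactly when $2$ acts invertibly on $V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}(iii) and (iv)]
Let $L\subset N_1$ be $\Theta$ or $P$. After an isotopy, $L$ is close to the zero section, and near $o$ it consists of two graphs $j^1h_1$ and $j^1h_2$ with
\[
h_1=-h_2=\e st\quad\text{for }\Theta,\qquad h_1=-h_2=\e t^2\quad\text{for }P.
\]
Since $\sigma\circ\Phi_g$ gives a standard neighborhood of $K$, we have $L(K)=\sigma(\Phi_gL)$.

\emph{Step 1. Over a small disk, $\Phi_gL\subset N_2$ is a satellite of two graphs.}
First consider the compact set $\Phi_{g_0}L$. The covector $dg_0(x)$ is a positive multiple of $o$ only when $x$ is. So for small $\e$, every point of $\Phi_{g_0}L$ over a unit vector $y=(y_w,y_u)$ near $o$ comes from one of the two graphs $j^1h_i$. Such a point satisfies
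\[
df(w)=y_w,\qquad db_i(u)=y_u,\qquad\text{where } b_i(u)=\tfrac12|u|^2+h_i(u).
\]
Let $b_i^*$ be the quadratic form dual to $b_i$, and let $c_i$ be the graph of $y\mapsto-b_i^*(y_u)$. Explicitly,
\[
b_i^*=\frac{y_s^2+y_t^2\mp2\e y_sy_t}{2(1-\e^2)}\quad\text{for }\Theta,\qquad
b_i^*=\frac{y_s^2}{2}+\frac{y_t^2}{2(1\pm2\e)}\quad\text{for }P.
\]
For $\Theta$ the fronts of $c_1$ and $c_2$ cross transversally over $o$. For $P$ they have different heights there. In both cases the points $m_i\in c_i$ over $o$ are distinct.

Let $D_\delta$ be the disk of radius $\delta$ about $o$. By \eqref{eq:charts} and \eqref{eq:proper}, over $D_\delta$ the $i$-th part of $\Phi_{g_0}L$ differs from $c_i$ by $O(\delta)$ in slope and by $O(\delta^2)$ in height. Fix a small $\delta$. Then take $g$ so close to $g_0$ that the same bounds hold for the two parts of $\Phi_gL$, with twice the constants.

Let $\lambda:D_\delta\to(0,1]$ equal $1$ near the boundary and a small constant on $D_{\delta/2}$, with $|d\lambda|\leq3/\delta$. Apply to the $i$-th part the contact isotopy of $J^1D_\delta$ which gradually multiplies the height above $c_i$ by $\lambda$. During this isotopy the slopes stay within $O(\delta)+O(\delta^2)\cdot3/\delta=O(\delta)$ of those of $c_i$. So the $i$-th part stays within $O(\delta)$ of $m_i$, and the two parts remain disjoint. At the end, the $i$-th part over $D_{\delta/2}$ lies in as thin a neighborhood of $c_i$ as we wish.

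Take $D'=D_{\delta/2}$ and $D=D_{\delta/4}$. The operations $\sigma_i$ and the isotopies of Lemma~\ref{lem:cores} extend to thin standard neighborhoods of the $c_i$. They therefore apply to $\Phi_gL$, and give Legendrian isotopies
\begin{equation}\label{eq:moves}
\sigma(\Phi_g\Theta)\simeq\sigma_1\sigma_2(\Phi_g\Theta),\qquad
\sigma\sigma_1(\Phi_gP)\simeq\sigma_1\sigma_2(\Phi_gP).
\end{equation}

\emph{Step 2. Each $\sigma_i$ ties a local knot.}
The contraction in Step 1 and the operation $\sigma_i$ change $\Phi_gL$ only within $O(\delta)$ of $m_i$. The map $\Phi_g^{-1}$ is $C^0$-close to the homeomorphism $\Phi_{g_0}^{-1}$. So for small $\delta$ it carries this region into a Darboux box about the point of $j^1h_i$ over $o$, which meets $L$ in the zero section. Hence $\sigma_i$ ties a local knot in $\Phi_gL$.

When $L=P$, the summand tied in by $\sigma_1$ is $K$. To see this, make the same modification on the unknot $\Phi_g(j^1h_1)=L_{g+h_1}$. The disks $\sigma_1c_1$ and $\sigma c_1$ are isotopic by Theorem~\ref{thm:murphy}. The result is therefore isotopic to $\sigma L_{g+h_1}$, and hence to $K$.

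\emph{Step 3. Conclusion.}
In $S^{2n+1}$ the Legendrian $\Phi_gL$ is isotopic to $L(U)$. By \eqref{eq:moves} and Step 2, $\Theta(K)$ is $\Theta(U)$ with a local knot tied in each component. It is split by Lemma~\ref{lem:unknot}. Similarly, $\sigma\sigma_1(\Phi_gP)=P(K)\#K$ is $P(U)$ with two local knots tied in. These can be slid off a loose chart of $P(U)$, so $P(K)\#K$ is loose.
\end{proof}

\section{Non-isotopic spheres with the same push-off}\label{sec:spheres}

\subsection{The construction}

Let $\Pi=P\sqcup j^1s$, where $P$ is scaled into a thin neighborhood of the zero section. Scale $\Pi$ into the interior of $N=\{|p|,|z|\leq1\}$, and call its second component $P'$. Let
\[
R=R_1\sqcup R_2\sqcup R_3=j^10\sqcup j^1s\sqcup j^1(2)\subset J^1S^n\subset\dd E.
\]
Let $\Delta$ be the complement of five disjoint open balls in $S^{n+1}$.

\begin{construction}\label{con:spheres}
Parametrize a standard neighborhood of $K\subset\dd B$ by $\{|p|,|z|\leq3\}$, so that $\Pi(K)\subset N$. Glue $(T^*\Delta,\dd\Delta)$ to $B\sqcup E$ along the five spheres $\Pi(K)\sqcup R$, as in (W3). Equivalently, join the five spheres by four Weinstein $1$-handles, and attach a critical handle along their connected sum $S$.

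Choose the orientations in this gluing so that $[S]=[R_1]+[R_2]-[R_3]$, which generates $H_n(E)$. The sphere $P'(K)\simeq K$ is null-homologous, so we are free to orient it as in Proposition~\ref{prop:K}(iv).

The fundamental group of the result is free of rank $3$. It has a basis represented by isotropic circles in the part of the boundary formed by $\operatorname{int}N$, $\dd E$ and the handles. Attach Weinstein $2$-handles along these circles, and call the resulting domain $X$. The Legendrian spheres $\La_\pm=j^1(\pm2)$ in the neighborhood of $K$ lie outside $N$, and hence survive in $\dd X$.
\end{construction}

\begin{prop}\label{prop:geometry}
The contact manifold $\dd X$ is $(S^{2n+1},\xi_\st)$. The spheres $\La_\pm\subset\dd X$ are formally isotopic, and their push-offs are contact isotopic.
\end{prop}

\begin{proof}
The domain $X$ is simply connected and acyclic. Its handles have index at most $n+1$, so $\dd X$ is simply connected as well. Thus $X$ is diffeomorphic to a ball.

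The link $\Pi(K)$ is obtained from $\Theta(K)$ by replacing the first component with a thin satellite. By Proposition~\ref{prop:K}(iii), $P'(K)$ lies in a Darboux ball which misses $P(K)$. In this ball it is an unknot with the local knot $K$ tied in. Slide this local knot along $S$, through the $1$-handles, onto $P(K)$. By Proposition~\ref{prop:K}(iv), the sphere $P(K)\#K$ has a loose chart. We may assume that the chart misses the small Darboux ball and the feet of the $1$-handles. Hence $S$ is loose and $X$ is flexible. It follows that $X$ is Weinstein homotopic to $B$.

The surgeries do not affect $\dd B\setminus N$, so $\La_+$ and $\La_-$ are formally isotopic by Lemma~\ref{lem:formal}(b). Their push-offs $\{z=\pm2,\ |p|=\e\}$ can be enlarged to $\{z=\pm2,\ |p|=2\}$. These are connected by the contact submanifolds $\{z=c,\ |p|=2\}$, $-2\leq c\leq2$. All of this takes place outside $N$.
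\end{proof}

\subsection{The two categories}

Let $X_1$ be obtained by attaching the same handles to $E\sqcup E$ along $\Pi\sqcup R$. Let $K^+=j^1(2)$ in the first copy of $\dd E$, and put $\cA=\cC(X_1,K^+)$. By (W3), (W4) and Lemma~\ref{lem:satellite}(a), an object $F\in\cA$ consists of
\[
G\in\Sh^-_\Pi,\qquad G'\in\Sh^-_R\ \text{ with }T(G')=0,\qquad V\in\Loc(\Delta),
\]
together with isomorphisms between the five microlocalizations of $G$ and $G'$ and the five boundary restrictions of $V$, up to fixed shifts. Moreover $\mu F=T(G)$.

\begin{lemma}\label{lem:A}
\hfill
\begin{itemize}
\item[(a)] If $F\in\cA$ and the stalk of $\mu F\otimes\Q$ has finite-dimensional total cohomology, then $F\otimes\Q=0$.
\item[(b)] There is $F^0\in\cA$ such that $\underline\Z$ is a direct summand of $\mu F^0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume $F=F\otimes\Q$. Let $d$ be the total dimension of the cohomology of a stalk of $V$. Apply Lemma~\ref{lem:crossing} to $P'$ and $P$, over an arc from $\{s=-1\}$ to $\{s=1\}$ which avoids the cone point. It shows that $d$ is finite. Now apply it to $R_2$ and $R_1$. Since $T(G')=0$, the stalk of $G'$ just below $R_3$ is the stalk of $\mu_{R_3}G'$, and we get $d=2d$. So $V=0$. Then $G$ and $G'$ have no microsupport at infinity, and hence they vanish.

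(b) We first construct $G_P\in\Sh^-_P$ with microstalk $\Z$. Near the cone point, where we normalize $\varphi(q)=|q|$, take the direct image of the constant sheaf on
\[
\{(q,v,z):v\in S^{n-1},\ \langle q,v\rangle\leq z\}.
\]
Over $q\neq0$ its cohomology sheaves are $\Z_{\{z\geq-\varphi\}}$ in degree $0$ and $\Z_{\{z\geq\varphi\}}$ in degree $n-1$. The derived Hom from the second of these to the first is zero. So over the punctured chart the sheaf is the direct sum $\Z_{\{z\geq-\varphi\}}\oplus\Z_{\{z\geq\varphi\}}[1-n]$, and this formula extends it over the rest of $S^n$. The local system $\mu_PG_P$ has rank one on a sphere, so it is constant.

Let $G_{P'}$ be the constant sheaf on the closed region above the front of $P'$. Let $M$ be the complex with zero differential which is free of countably infinite rank in every degree, so that $M\cong M[1]\cong M\oplus M$. Put
\[
G=(G_P\oplus G_{P'})\otimes M,\qquad
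G'=\big(\Z_{\{0\leq z<2\}}\oplus\Z_{\{s\leq z<2\}}\big)\otimes M,\qquad V=\underline M.
\]
All five microlocalizations are isomorphic to $\underline M$, whatever the shifts. These data therefore define an object $F^0$. The summand $G_{P'}\otimes M$ contributes a summand $\underline M$ to $\mu F^0$.
\end{proof}

\begin{lemma}\label{lem:arrows}
The two categories $\cC(X,\La_\pm)$ are, in some order,
\[
\cC^{\to}=\{(F,W,\ \mu F\to\underline W)\},\qquad
\cC^{\leftarrow}=\{(F,W,\ \underline W\to\mu F)\},
\]
where $F\in\cA$ and $W\in\Mod\Z[1/2]$. In both cases $\mu_{\La_\pm}$ is the cone of the arrow.
\end{lemma}

\begin{proof}
Take a further copy of $E$ with the stop $j^1(-1)\sqcup j^10\sqcup j^1(1)$. Glue $(X_1,K^+)$ to it along $j^1(-1)$, and glue $(B,K)$ along $j^1(1)$. This inserts the handles of Construction~\ref{con:spheres} just below $j^10$, and the exterior of $K$ just above it. As in the proof of Lemma~\ref{lem:satellite}, the result is a deformation of $X$, and $j^10$ becomes $\La_+$. Interchanging the two gluings gives $(X,\La_-)$.

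By Lemma~\ref{lem:satellite}(a), an object for the three parallel sheets is a pair of local systems, one on $\{-1<z<0\}$ and one on $\{0<z<1\}$, with a map between them in a fixed direction. The outer microlocalizations are the two local systems, and the middle one is the cone of the map. The lemma follows from (W3) and Proposition~\ref{prop:K}(ii).
\end{proof}

\subsection{Distinguishing the spheres}

Recall that an object $Y$ is compact if $\Hom(Y,-)$ preserves filtered colimits.

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
By Proposition~\ref{prop:geometry}, it remains to show that $\La_+$ and $\La_-$ are not Legendrian isotopic in $\dd X$. By (W1), the following property of a sphere $\La\subset\dd X$ is invariant under Legendrian isotopy.
\begin{itemize}
\item[(C)] There is a compact object $Y\in\cC(X,\La)$ on which $2$ acts invertibly, and for which the stalk of $\mu_\La Y\otimes\Q$ has finite and nonzero total dimension.
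\end{itemize}

The category $\cC^\to$ has this property. The object $Y=(0,\Z[1/2],0)$ corepresents the functor $(F,W,\cdot)\mapsto W$, so it is compact, and its microstalk is $\Z[1/2]$.

Suppose that $Y=(F,W,\cdot)\in\cC^\leftarrow$ is as in (C). For $F'\in\cA$ and $W'\in\Mod\Z[1/2]$ we have
\begin{align}
\Hom\big(Y,(0,W',0)\big)&=\Hom(W,W'),\label{eq:hom1}\\
\Hom\big(Y,(F',0,0)\big)&=\operatorname{fib}\big(\Hom(F,F')\to\Hom(\underline W,\mu F')\big).\label{eq:hom2}
\end{align}
By \eqref{eq:hom1}, $W$ is compact, so $W\otimes\Q$ is finite-dimensional. The cone of $\underline W\to\mu F$ has finite rational rank, and therefore so does $\mu F$. Lemma~\ref{lem:A}(a) gives $F\otimes\Q=0$. Since the cone is rationally nonzero, $W\otimes\Q\neq0$.

Let $\widehat F=\varprojlim_j\operatorname{cone}(2^j:F^0\to F^0)$ be the $2$-adic completion of the object in Lemma~\ref{lem:A}(b). Because $2$ is invertible on $Y$, we have $\Hom(Y,(\widehat F,0,0))=0$. Tensoring with $\Q$ is a filtered colimit and $Y$ is compact, so also
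\[
\Hom\big(Y,(\widehat F\otimes\Q,0,0)\big)=0.
\]
Moreover $\Hom(F,\widehat F\otimes\Q)=0$, because $F\otimes\Q=0$. Now \eqref{eq:hom2} gives
\[
\Hom\big(\underline W,\mu(\widehat F\otimes\Q)\big)=0.
\]
But $\mu$ preserves limits and colimits, and $\underline\Z$ is a summand of $\mu F^0$. So the constant local system with stalk the field $\Q_2$ of $2$-adic numbers is a summand of $\mu(\widehat F\otimes\Q)$. The last complex therefore has the summand $\Hom(W,\Q_2)\otimes H^*(S^n)$, which is nonzero because $W\otimes\Q\neq0$. This is a contradiction.

Thus exactly one of $\La_\pm$ satisfies (C), and the two spheres are not Legendrian isotopic.
\end{proof}

\end{document}
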